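\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ground States of Arrays of Dislocation Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the elastic interaction energy of a three-dimensional lattice of parallel dislocation loops over all choices of the Burgers vectors. The full kernel is kept, which changes sign and is not summable. We prove that every ground state consists of complete planar rafts in three situations: widely spaced lattice planes, nearly touching loops, and infinitesimal glide loops on the cubic lattice in any isotropic material. In each case we compute the $\Gamma$-limit. In the first two, prismatic loops in an isotropic material have a unique ground state at each concentration. It is periodic for rational and quasiperiodic for irrational concentrations, and its response to stress is a complete devil's staircase. In the third, minimizers form slip bands of mean width $\rho^{1/3}$, where $\rho$ is the lattice spacing.
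\end{abstract}

\tableofcontents

\section{Introduction}

Dislocation loops rarely come alone. In an irradiated metal, point defects collapse into small prismatic loops, which are seen to gather into flat rafts and regularly spaced walls \cite{JT}. In a sheared solid, slip tends to collect in bands. Since Foreman and Eshelby \cite{FE} computed the interaction of two small loops, elasticity has been a standard candidate for explaining such order. The same mechanism has been proposed for staging in intercalation compounds \cite{SH} and for shear bands in glasses \cite{DHP}. Arguments of this kind compare selected arrangements. They leave open whether an ordered arrangement has less energy than every other one.

The self-energy of a loop reduces to a line tension \cite{CGO,CGMz} and does not depend on where the other loops are. The arrangement is felt by the interaction energy, which for small loops on a lattice is
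\[
\frac12\sum_{x\ne y}a(x):M(x-y)\,a(y).
\]
Here $a(x)$ is the tensor product of Burgers vector and oriented area, and $M$ is homogeneous of degree $-3$. Building on work on magnetic dipoles \cite{JM,Fi}, Steinke \cite{St} expressed the limit of this energy along a given sequence of arrays through its weak limit, an H-measure and a Wigner measure. He showed that a constant array loses energy if the sign of the loops is made to oscillate, and he read this as an indication of microstructure. His formula does not say how low the energy can go, or which patterns get there. These are the questions we answer for several classes of arrays.

Exact ground states are known for few long-range interactions. For electric dipoles, the classical study \cite{LT} treats arrays of period two, and the simple cubic lattice can be handled by reflection positivity \cite{FS}. Periodic stripes in several dimensions were obtained in \cite{GS,GR,DR} for summable reflection positive kernels. In one dimension, convex repulsion gives the most homogeneous configurations \cite{Hu,PU} and a devil's staircase \cite{BB,BS}. In continuum elasticity, laminates are optimal for two phases \cite{Ko}, and an added surface energy makes them branch \cite{KM}. None of these results applies directly to a lattice of loops. There the kernel is not summable, we have no reflection positivity at our disposal, and no surface energy is present. We know of no earlier proof of an exact ground state for the elastic kernel in three dimensions at prescribed concentration.

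Our loops are parallel to a family of lattice planes, and each site chooses its Burgers vector from a finite set. The main result, Theorem~\ref{thm:raft}, is the inequality
\begin{equation}\label{eq:intro}
e(\sigma)\ \ge\ e_1(\sigma)+c\Per(\sigma).
\end{equation}
Here $e$ is the interaction energy, $e_1$ is a one-dimensional energy with summable kernel evaluated on the lattice columns, and $\Per$ counts horizontal neighbours that differ. Equality holds for arrays that are constant on each plane. This reduces the ground state problem exactly to one dimension, and it identifies the $\Gamma$-limit (Theorem~\ref{thm:gamma}).

The two basic kinds of loops then behave in opposite ways. Rafts of prismatic loops repel. They stack in a Sturmian order, and the homogenized energy has a corner at every rational concentration (Theorem~\ref{thm:prism}). Rafts of glide loops attract and merge into bands. For the example of \cite[Sct.~5]{St}, with loops aligned to the axes of the cubic lattice, we find the exact minimal energy, the order $\rho^{2/3}$ of the first correction, and the width of the bands (Theorem~\ref{thm:glide}).

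The plan of bounding the energy by one-dimensional energies plus a penalty is that of \cite{GR,DR}. The obstacle here is that the tail of the kernel cannot be estimated in absolute value. We remove it by comparing it with the continuum elastic energy, which is nonnegative and vanishes on layered states. What is left competes with the attraction of coplanar loops. For widely spaced planes the attraction can lose at long wavelengths, but a function with finitely many values carries only a small part of its perimeter there. On the cubic lattice there is no small parameter, and we prove an inequality between products of theta functions instead.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Inequality \eqref{eq:intro} is proved in Section~\ref{sec:raft} and its consequences in Section~\ref{sec:relax}. The theta function estimate is in the appendix.

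\subsection{Notation}
\begin{itemize}
\item $\hat f(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}dy$, and likewise for measures and for functions on $\Z^3$.
\item Lattice sites are $p=(x,n)\in\Z^2\times\Z$. Frequencies are $\xi=(k,\xi_3)\in\R^2\times\R$, or $\zeta=(k,\omega)\in\T^3=[-\frac12,\frac12)^3$ on the lattice.
\item $q(k)=4\sin^2\pi k_1+4\sin^2\pi k_2$, which is comparable to $|k|^2$ on $\T^3$.
\item Inequalities between symmetric matrices are meant as forms on the span of the admissible Burgers vectors. Scalars stand for multiples of the identity.
\end{itemize}

\section{Model}\label{sec:model}

\subsection{The Energy}

Let $\C$ be an elastic tensor: symmetric, zero on skew matrices and positive definite on symmetric ones. For $\xi\neq0$ define the symmetric matrix $\hat N(\xi)$ by
\begin{equation}\label{eq:N}
b\cdot\hat N(\xi)b=\min_{v\in\R^3}\ \C(b\otimes e_3-v\otimes\xi):(b\otimes e_3-v\otimes\xi).
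\end{equation}
It is smooth, even and $0$-homogeneous. By Plancherel, the elastic energy of a density $\beta\in L^2(\R^3;\R^3)$ of horizontal loops is
\[
E_{\rm el}(\beta):=\min_u\frac12\int\C(Du-\beta\otimes e_3):(Du-\beta\otimes e_3)\,dy=\frac12\int\overline{\hat\beta}\cdot\hat N\hat\beta\,d\xi .
\]
Away from the origin, the inverse Fourier transform of $\hat N$ is a smooth, even, $(-3)$-homogeneous function $N$. In terms of the kernel of \cite[Sct.~2]{St},
\[
b\cdot Nb'=(b\otimes e_3):M(b'\otimes e_3).
\]

Fix $H\ge1$ and place the site $(x,n)$ at the point $(x,nH)$, so that $H=1$ is the cubic lattice. The shape of the loops is a probability measure $m$ with compact support in $(-\frac12,\frac12)^2$. It is the normalized area measure of the slip surface, or $m=\delta_0$ for the infinitesimal loops of \cite{St}. Let $\B\subset\R^3$ be a finite set of Burgers vectors, multiplied by the area of the loop. The value $0$ stands for an empty site. Loops $b$ at $p$ and $b'$ at $p'$ have the interaction energy $b\cdot J(p-p')b'$, where
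\[
J(x,n)=\iint N(x+Y-Y',nH)\,dm(Y)\,dm(Y')\quad\text{for }(x,n)\ne0,\qquad J(0)=0 .
\]
This kernel is summable on each plane but not on $\Z^3$. We sum plane by plane and set
\[
V(n)=\sum_{x}J(x,n),\qquad \check J(k,\omega)=\sum_n\Big(\sum_xJ(x,n)e^{-2\pi ik\cdot x}\Big)e^{-2\pi in\omega}.
\]
Lemma~\ref{lem:split} shows that $V$ is summable and that $\check J$ is everywhere defined and bounded.

\begin{definition}
A \emph{finite array} is a finitely supported map $\sigma:\Z^3\to\B\cup\{0\}$. A \emph{stationary array} is a random map $\sigma:\Z^3\to\B$ with translation invariant law. For a function $f$ of the array, $\langle f\rangle$ denotes the sum over all translates in the first case and the expectation in the second. The hermitian nonnegative measure $\mu_\sigma$ on $\T^3$ is defined by $\langle\sigma(p)\otimes\sigma(0)\rangle=\int e^{2\pi i\zeta\cdot p}d\mu_\sigma$. We put
\begin{gather*}
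e(\sigma)=\frac12\int\check J\cdot d\mu_\sigma,\qquad
e_1(\sigma)=\frac12\int\check J(0,\omega)\cdot d\mu_\sigma=\frac12\sum_n\langle\sigma(0)\cdot V(n)\sigma(0,n)\rangle,\\
\Per(\sigma)=\sum_{i=1}^2\langle|\sigma(e_i)-\sigma(0)|^2\rangle=\int q\,d\tr\mu_\sigma .
\end{gather*}
\end{definition}

For a finite array, $e(\sigma)=\frac12\sum_{p,p'}\sigma(p)\cdot J(p-p')\sigma(p')$ is the total interaction energy. A periodic array becomes stationary after a uniformly random translation, and $e$ is then its energy per site. Theorem~\ref{thm:gamma} shows that our order of summation is the one that matters in a finite body.

\subsection{Formula for the Kernel}

For $k\ne0$ let $\hat N_z(k)=\int\hat N(k,\xi_3)e^{2\pi i\xi_3z}d\xi_3$, and let $\hat N_z(0)=0$. For $z\neq0$ this is the planar Fourier transform of $N(\cdot,z)$.

\begin{lemma}\label{lem:kernel}
We have $0\le\hat N(\xi)\le C|k|^2/|\xi|^2$. For $|\alpha|\le5$ and $z\ne0$,
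\begin{equation}\label{eq:decay}
|\partial_k^\alpha\hat N_z(k)|\le C|k|^{-3-|\alpha|}z^{-4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:N0}
\hat N_0(k)=-\int_{\R^2}N(X,0)(1-\cos2\pi k\cdot X)\,dX .
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{eq:N} with $v=0$ and with $v=b/\xi_3$ to get the first claim. Four integrations by parts in $\xi_3$ give \eqref{eq:decay}. Both sides of \eqref{eq:N0} are even and $1$-homogeneous, and their inverse Fourier transforms equal $N(\cdot,0)$ away from the origin. Their difference is therefore an even $1$-homogeneous polynomial, hence zero.
\end{proof}

For an isotropic material we normalize the shear modulus to $1$, denote Poisson's ratio by $\nu\in(-1,\frac12)$, and put $\gamma=1/(1-\nu)\in(\frac12,2)$. Let $B$ be the symmetric part of $b\otimes e_3$ and $\Pi$ the projection onto $\xi^\perp$. The minimum in \eqref{eq:N} is the plane stress energy $2|\Pi B\Pi|^2+2\nu\gamma(\tr\Pi B\Pi)^2$. With $t=2\pi|k||z|$ we obtain
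\begin{align}
e_3\cdot\hat Ne_3&=2\gamma\frac{|k|^4}{|\xi|^4}, & e_3\cdot\hat N_ze_3&=\pi\gamma|k|(1+t)e^{-t},\label{eq:prism}\\
e_1\cdot\hat Ne_1&=\frac{\xi_2^2}{|\xi|^2}+2\gamma\frac{\xi_1^2\xi_3^2}{|\xi|^4}, & e_1\cdot\hat N_ze_1&=\frac\pi{|k|}\big(k_2^2+\gamma(1-t)k_1^2\big)e^{-t}.\label{eq:glide}
\end{align}
Inverting these at $z=0$, and using the symmetries of the plane, gives for $b=(b',b_3)$
\begin{equation}\label{eq:inplane}
-b\cdot N(X,0)b=\frac{\gamma}{4\pi|X|^3}\Big(b_3^2+(1-2\nu)|b'|^2+3\nu\frac{(b'\cdot X)^2}{|X|^2}\Big).
\end{equation}

\section{Main Result}\label{sec:main}

We assume throughout that equal coplanar loops attract:
\begin{equation}\label{eq:E}
-N(X,0)\ge c|X|^{-3}\quad\text{for all }X\in\R^2\setminus\{0\}.
\end{equation}
A hypothesis of this kind underlies the phase-field theory of \cite{CGM}. By \eqref{eq:inplane} it holds for every isotropic material, and hence also for nearby anisotropic ones. We consider three alternatives.
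\begin{enumerate}[label=(A\arabic*)]
\item \emph{Widely spaced planes:} $H\ge H_0$, and $m$ is arbitrary.
\item \emph{Nearly touching loops:} $m$ is uniform on $(1-\eta)[-\frac12,\frac12]^2$ with $0<\eta\le\eta_0$, and $H\ge1$ is arbitrary.
\item \emph{Infinitesimal glide loops:} $\C$ is isotropic, $\B\subset\R e_1$, $m=\delta_0$, and $H\ge1$ is arbitrary.
\end{enumerate}
The last two include the cubic lattice.

\begin{definition}
A stationary array is a \emph{ground state} if it minimizes $e$ among all stationary arrays with the same mean. It is \emph{layered} if $\sigma(x,n)=s(n)$ for a stationary sequence $s$, its \emph{stacking}. The energy $e_1$ depends only on the column $s=\sigma(0,\cdot)$, and we define
\[
W(\bar b)=\min\{e_1(s):\ s:\Z\to\B\text{ stationary with mean }\bar b\},\qquad\bar b\in\operatorname{conv}\B .
\]
\end{definition}
The minimum exists by compactness, and $W$ is convex because laws can be mixed.

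\begin{theorem}\label{thm:raft}
There are $H_0,\eta_0>0$, depending only on $\C$ and $\B$, such that under each of (A1), (A2), (A3) there is $c>0$ with
\[
e(\sigma)\ge e_1(\sigma)+c\Per(\sigma)
\]
for all finite and all stationary arrays. The ground states with mean $\bar b$ are exactly the layered arrays whose stacking attains $W(\bar b)$.
\end{theorem}

Now let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\rho>0$. Let $Z_\rho$ be the set of sites $p=(x,n)$ whose rescaled position $y_p=\rho(x,nH)$ lies in $\Omega$. For $\sigma:Z_\rho\to\B$, extended by zero, set
\[
E_\rho(\sigma)=H\rho^3e(\sigma).
\]
We identify $\sigma$ with the function $\beta_\rho$ that equals $\sigma(p)$ on the lattice cell centred at $y_p$. Its local patterns are recorded by the measure $\Lambda_\rho=H\rho^3\sum_{p\in Z_\rho}\delta_{(y_p,\,\sigma(p+\cdot))}$.

\begin{theorem}\label{thm:gamma}
Under each of (A1), (A2), (A3), the energies $E_\rho$ $\Gamma$-converge in the weak$^*$ topology of $L^\infty$ to
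\[
E(\beta)=\frac1HE_{\rm el}(\beta)+\int_\Omega W(\beta)\,dy,
\]
defined for $\beta:\Omega\to\operatorname{conv}\B$ extended by zero. Suppose that $\beta_\rho\rightharpoonup\beta$ and $E_\rho(\sigma_\rho)\to E(\beta)$. Then every limit point of $\Lambda_\rho$ has the form $dy\otimes\mathbb P_y$, where $\mathbb P_y$ is the law of a ground state with mean $\beta(y)$ for almost every $y$.
\end{theorem}

For prismatic loops everything is explicit. Let $U$ be uniformly distributed in $[0,1)$. The \emph{Sturmian sequence} $s_\theta$ of density $\theta\in[0,1]$ is the indicator function of
\[
\{n\in\Z:\ n\theta+U\in[0,\theta)+\Z\}.
\]
When $\B$ spans a coordinate axis, we regard $V$ and $W$ as scalar functions.

\begin{theorem}\label{thm:prism}
Let $\C$ be isotropic and $\B=\{0,e_3\}$, and assume (A1) or (A2).
\begin{enumerate}[label=(\roman*)]
\item For every $\theta\in[0,1]$, the only ground state with concentration $\theta$ is $\sigma(x,n)=s_\theta(n)e_3$.
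\item The numbers $v_n=V(n+1)-2V(n)+V(n-1)$, $n\ge2$, are positive, and
\[
W(\theta)=\tfrac12V(0)\,\theta+\sum_{n\ge2}v_n\sum_{j=1}^{n-1}(n\theta-j)_+ .
\]
\end{enumerate}
In particular $W$ is strictly convex, and $W''$ is purely atomic with an atom at every rational point of $(0,1)$.
\end{theorem}

For rational $\theta$, the minimizers among periodic arrays of all periods are thus the translates of one stack of full and empty planes. For irrational $\theta$ the ground state is quasiperiodic. An applied normal stress adds a term $-\tau\theta$ to $W$. The minimizing concentration is then a continuous function of $\tau$ which is constant on an interval at every rational value, and these intervals have full measure. This is a complete devil's staircase.

The next theorem treats the example of \cite[Sct.~5]{St}, in which each glide loop may reverse its Burgers vector. A \emph{broken bond} is a pair of nearest neighbours in $\Z^3$ on which $\sigma$ differs.

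\begin{theorem}\label{thm:glide}
Assume (A3) with $\B=\{e_1,-e_1\}$. Then $W$ equals the constant $e_0=\frac12\sum_nV(n)<0$, and the ground states are the mixtures of the two constant arrays. For small $\rho$,
\[
c\rho^{2/3}\le\min E_\rho-e_0|\Omega|\le C\rho^{2/3}.
\]
For every minimizer, the number of broken bonds per site lies between $c\rho^{2/3}$ and $C\rho^{2/3}$.
\end{theorem}

The domains of constant slip therefore have a volume to surface ratio of order $\rho^{1/3}$. The laminates of period $\rho^{1/2}$ used in \cite{St}, taken with normal $e_1$ or $e_3$, are optimal to leading order but not to the next.

\begin{remark}
Along optimal sequences the Wigner measures $H\rho^3\mu_{\sigma_\rho}$ converge to the integral over $y$ of the measures $\mu_\sigma$ of $\mathbb P_y$, since their Fourier coefficients are local observables. For prismatic loops the integrand is
\[
\theta^2\delta_0+\sum_{j\neq0}\frac{\sin^2\pi j\theta}{\pi^2j^2}\,\delta_{(0,j\theta)},\qquad\theta=\beta_3(y).
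\]
Its mass at zero is accounted for by the weak limit, so all oscillations are on the lattice scale. For glide loops the integrand is $\delta_0$, so all oscillations are long-range. Each of the two oscillation terms in the formula of \cite{St} is thus selected by one kind of loop.
\end{remark}

\begin{remark}
A self-energy that depends only on $\sigma(p)$ can be added to both $e$ and $e_1$ without affecting Theorems~\ref{thm:raft} and~\ref{thm:gamma}. We do not estimate $H_0$ and $\eta_0$. We also do not treat infinitesimal prismatic loops on the cubic lattice, or loops that may leave their sites or tilt out of their planes.
\end{remark}

\section{From Loops to Rafts}\label{sec:raft}

Constants in this section depend only on $\C$ and $\B$, unless indicated. We have to bound from below
\[
2e(\sigma)-2e_1(\sigma)=\int\Delta\cdot d\mu_\sigma,\qquad\Delta(k,\omega):=\check J(k,\omega)-\check J(0,\omega).
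\]

\subsection{Splitting of the Symbol}

Fix an even $\phi\in C_c^\infty(B_{1/2};[0,1])$ on $\R^2$ with $\phi=1$ on $B_{1/4}$. For $k\ne0$, Poisson summation gives
\begin{equation}\label{eq:L}
L(k,\omega):=\sum_n\hat N_{nH}(k)e^{-2\pi in\omega}=\frac1H\sum_{j\in\Z}\hat N\Big(k,\frac{\omega+j}H\Big)\ge0 .
\end{equation}
We set $L(0,\omega)=0$. By Lemma~\ref{lem:kernel}, $L$ is bounded on $\T^3$. Let $w(x)=-J(x,0)$, so that $w(x)\ge c|x|^{-3}$ for $x\ne0$ by \eqref{eq:E}. Let $\kappa>0$ be the largest number with $w(e_1)\geq\kappa$ and $w(e_2)\ge\kappa$.

\begin{lemma}\label{lem:split}
The series defining $\check J$ converges everywhere, $V$ is summable, and
\[
\Delta(k,\omega)=A(k,\omega)+\hat R(k,\omega)-\hat R(0,\omega).
\]
Here $R$ is even on $\Z^3$ with $\sum_p(1+|p|^2)|R(p)|\le CH^{-4}$, and
\begin{align}
A&\ge\phi|\hat m|^2L+(\kappa-C)\,q,\label{eq:A1}\\
A&\ge c\,q\qquad\text{for }|k|\ge C_1/H,\label{eq:A2}\\
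|A-L|&\le C_m|k|^2.\label{eq:A3}
\end{align}
\end{lemma}

\begin{proof}
For $n\neq0$, Poisson summation in the plane gives
\begin{equation}\label{eq:poisson}
\sum_xJ(x,n)e^{-2\pi ik\cdot x}=\sum_{G\in\Z^2}\big(|\hat m|^2\hat N_{nH}\big)(k+G).
\end{equation}
Let $R(\cdot,n)$ be the restriction to $\Z^2$ of the inverse Fourier transform of $(1-\phi)|\hat m|^2\hat N_{nH}$, and let $R(\cdot,0)=0$. The derivatives of $\hat m$ are bounded uniformly in $m$, so \eqref{eq:decay} yields
\[
|R(x,n)|\le C(1+|x|)^{-5}(nH)^{-4}.
\]
Inserting $1=\phi+(1-\phi)$ into \eqref{eq:poisson} proves convergence and the splitting, with
\begin{equation}\label{eq:Adef}
A=Q(k)+\phi|\hat m|^2(L-\hat N_0),\qquad Q(k)=\sum_{x\ne0}w(x)(1-\cos2\pi k\cdot x).
\end{equation}
It also shows that $V(n)=\sum_xR(x,n)$ for $n\ne0$.

We compare $Q$ with the integral \eqref{eq:N0}. Its integrand $g$ satisfies
\[
|g(X)|\le C|k|^2|X|^{-1},\qquad|D^2g(X)|\le C|k|^2|X|^{-3}.
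\]
Since $Y-Y'$ has a symmetric distribution, $w(x)=-N(x,0)+O(|x|^{-5})$ for $|x|\ge3$. The midpoint rule on unit squares therefore gives, uniformly in $m$,
\begin{equation}\label{eq:Q}
Q(k)=\hat N_0(k)+\sum_{0<|x|<3}w(x)(1-\cos2\pi k\cdot x)+O(|k|^2).
\end{equation}
The sum is at least $\kappa q(k)$. As $\hat N_0\ge0$ and $\phi|\hat m|^2\le1$, this proves \eqref{eq:A1}. It also proves \eqref{eq:A3}, because $1-\phi|\hat m|^2=O(|k|^2)$.

By \eqref{eq:E} and \eqref{eq:N0} we have $\hat N_0\ge c|k|$, so $Q\ge c|k|-C|k|^2$. Together with $Q\ge cq$ this gives $Q\ge c|k|$. By \eqref{eq:decay} and \eqref{eq:L}, $|L-\hat N_0|\le C|k|(H|k|)^{-4}$. Now \eqref{eq:A2} follows from \eqref{eq:Adef}.
\end{proof}

\subsection{Discreteness}

The right side of \eqref{eq:A1} can be negative. The next lemma deals with this, and it is where the finiteness of $\B$ enters. Its second part is the interpolation between $BV$ and $L^\infty$ familiar from \cite{CKO}.

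\begin{lemma}\label{lem:discrete}
For all finite or stationary arrays and all $0<\varepsilon\le\frac14$,
\[
\Big|\int\big(\hat R(k,\omega)-\hat R(0,\omega)\big)\cdot d\mu_\sigma\Big|\le\frac C{H^{4}}\Per(\sigma),\qquad
\int_{|k|\le\varepsilon}q\,d\tr\mu_\sigma\le C\varepsilon\Per(\sigma).
\]
\end{lemma}
\begin{proof}
On $\B\cup\{0\}$ we have $|b-b'|\le C|b-b'|^2$. Walking along a lattice path, we get
\[
\langle|\sigma(x,n)-\sigma(0,n)|\rangle\le C|x|\Per(\sigma).
\]
The first integral equals $\sum_{x,n}\langle\sigma(0)\cdot R(x,n)(\sigma(x,n)-\sigma(0,n))\rangle$, which proves the first claim.

Let $P$ be the convolution on $\Z^2$ with symbol $\phi(k/4\varepsilon)$, and let $\nabla_i$ be the difference in direction $e_i$. The kernel of $P$ has $\ell^1$ norm at most $C$, and that of $\nabla_iP$ has $\ell^1$ norm at most $C\varepsilon$. So the second integral is at most
\[
\sum_{i=1}^2\langle|\nabla_iP\sigma(0)|^2\rangle\le\sum_{i=1}^2\|\nabla_iP\sigma\|_\infty\,\langle|P\nabla_i\sigma(0)|\rangle\le C\varepsilon\Per(\sigma).\qedhere
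\]
\end{proof}

\subsection{The Raft Inequality}

Under (A3) the quantities above are all of order one. We use instead the following pointwise bound, which is proved in the appendix.

\begin{lemma}\label{lem:theta}
Under (A3), $e_1\cdot\Delta(k,\omega)e_1\ge|k|^2/25$ on $\T^3$.
\end{lemma}

For the $\Gamma$-limit we need a version of Theorem~\ref{thm:raft} that retains the elastic energy of long waves.

\begin{proposition}\label{prop:raft}
There are $H_0,\eta_0$ such that under each of (A1), (A2), (A3) there are $c,C,\varepsilon_0>0$, which may depend on $H$ and $m$, with
\[
\int\Delta\cdot d\mu_\sigma\ge c\Per(\sigma)+\int_{|k|\le\varepsilon}L\cdot d\mu_\sigma-C\varepsilon\tr\mu_\sigma(\T^3)
\]
for all $0\le\varepsilon\le\varepsilon_0$ and all finite or stationary arrays.
\end{proposition}
\begin{proof}
Recall that $L\ge0$, and note that $\phi|\hat m|^2L\ge L-C\varepsilon$ for $|k|\le\varepsilon\le\frac14$.

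Under (A1), let $\varepsilon_0=C_1/H\le\frac14$. Use \eqref{eq:A2} for $|k|>\varepsilon_0$ and \eqref{eq:A1} for $|k|\le\varepsilon_0$. By Lemma~\ref{lem:discrete},
\[
\int\Delta\cdot d\mu_\sigma\ge\big(c-CH^{-1}-CH^{-4}\big)\Per(\sigma)+\int_{|k|\le\varepsilon_0}|\hat m|^2L\cdot d\mu_\sigma .
\]
The constants do not depend on $m$ or $H$, so the bracket is positive for $H\ge H_0$.

Under (A2), \eqref{eq:A1} and Lemma~\ref{lem:discrete} give
\[
\int\Delta\cdot d\mu_\sigma\ge(\kappa-C)\Per(\sigma)+\int\phi|\hat m|^2L\cdot d\mu_\sigma .
\]
The integral of $|Y-Y'|^{-3}$ over two adjacent unit squares is infinite. By \eqref{eq:E} and Fatou's lemma, $\kappa\to\infty$ as $\eta\to0$.

Under (A3), Lemma~\ref{lem:theta} gives $\Delta\ge cq$ everywhere. Lemma~\ref{lem:split} gives $\Delta\ge L-C|k|$, and hence $\Delta\ge cq+L-C\varepsilon$ for $|k|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:raft}]
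The inequality is the case $\varepsilon=0$ of Proposition~\ref{prop:raft}. For a stationary array with mean $\bar b$ it gives $e(\sigma)\ge W(\bar b)+c\Per(\sigma)$. Now $\Per(\sigma)=0$ if and only if $\sigma$ is layered. In that case $\mu_\sigma$ is carried by $\{k=0\}$ and $e(\sigma)=e_1(\sigma)$. So the minimum of $e$ is $W(\bar b)$, and it is attained exactly as stated.
\end{proof}

\section{Relaxation}\label{sec:relax}

From now on constants may also depend on $H$, $m$ and $\Omega$. Under the substitution $\zeta=\rho(\xi_1,\xi_2,H\xi_3)$ we have
\begin{equation}\label{eq:rescale}
H\rho^3\,d\mu_\sigma=S(\zeta)^{-2}\,\hat\beta_\rho\otimes\overline{\hat\beta_\rho}\,d\xi,\qquad S(\zeta)=\prod_{i=1}^3\frac{\sin\pi\zeta_i}{\pi\zeta_i},
\end{equation}
and $c\le S\le1$ on $\T^3$. With the convention $\hat N(0)=0$, formula \eqref{eq:L} and Lemma~\ref{lem:kernel} give
\begin{equation}\label{eq:Lsing}
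0\le L(k,\omega)-\tfrac1H\hat N(k,\omega/H)\le C|k|^2\quad\text{on }\T^3.
\end{equation}

\subsection{The $\Gamma$-Limit}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
\emph{Lower bound.} Let $\beta_\rho\rightharpoonup\beta$. Along a subsequence, $\Lambda_\rho$ converges to a measure $dy\otimes\mathbb P_y$ on $\Omega\times(\B\cup\{0\})^{\Z^3}$. A fixed lattice translation changes the integral of a continuous function against $\Lambda_\rho$ by $o(1)$. Hence almost every $\mathbb P_y$ is the law of a stationary array with values in $\B$, and its mean is $\beta(y)$. Since $V$ is summable,
\[
H\rho^3e_1(\sigma_\rho)\to\int_\Omega e_1(\mathbb P_y)\,dy,\qquad\liminf H\rho^3\Per(\sigma_\rho)\ge\int_\Omega\Per(\mathbb P_y)\,dy .
\]
The transforms $\hat\beta_\rho$ converge to $\hat\beta$ locally uniformly. By \eqref{eq:rescale} and \eqref{eq:Lsing}, restricted to arbitrarily large balls in $\xi$, we get for every $\varepsilon>0$
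\[
\liminf H\rho^3\int_{|k|\le\varepsilon}L\cdot d\mu_{\sigma_\rho}\ge\frac2HE_{\rm el}(\beta).
\]
The total mass $H\rho^3\tr\mu_{\sigma_\rho}(\T^3)$ is bounded. Letting $\varepsilon\to0$ in Proposition~\ref{prop:raft} gives
\[
\liminf E_\rho(\sigma_\rho)\ge\frac1HE_{\rm el}(\beta)+\int_\Omega\big(e_1(\mathbb P_y)+c\Per(\mathbb P_y)\big)\,dy\ge E(\beta).
\]
If equality holds, then almost every $\mathbb P_y$ is layered and attains $W(\beta(y))$. This is the last claim of the theorem.

\emph{Upper bound.} Replacing $\beta$ by its averages on a fine cubic grid does not increase $\int W(\beta)$, by Jensen's inequality, and changes $E_{\rm el}$ arbitrarily little. The mean and the energy $e_1$ of a stationary sequence can be approximated by those of a periodic one. To see this, concatenate long blocks with nearly their correct frequencies and use that $V$ is summable. By a diagonal argument it is thus enough to treat the following case. The set $\Omega$ is cut by a grid into finitely many pieces $\Omega_i$, on $\Omega_i$ the function $\beta$ is the mean of a periodic sequence $s_i$, and we must reach the energy $\frac1HE_{\rm el}(\beta)+\sum_i|\Omega_i|e_1(s_i)$.

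Let $\sigma_\rho(x,n)=s_i(n)$ at the sites in $\Omega_i$. Then $\beta_\rho\rightharpoonup\beta$ and $H\rho^3e_1(\sigma_\rho)\to\sum_i|\Omega_i|e_1(s_i)$. Expanding the $s_i$ in Fourier modes, we write
\[
\sigma_\rho=\sum_le^{2\pi i\omega_ln}\sigma_\rho^l,\qquad\omega_0=0,\quad\omega_l\ne0\text{ for }l\ne0.
\]
The sum is finite, each $\sigma^l_\rho$ is the discretization of a fixed piecewise constant function, and for $l=0$ this function is $\beta$.

By Lemma~\ref{lem:split} and \eqref{eq:Lsing}, $\Delta$ is bounded and $\Delta=\frac1H\hat N(k,\omega/H)+O(|k|)$. For $l\ne0$, the normalized spectral measure of the $l$-th term concentrates at $(0,\omega_l)$, where $\Delta$ is continuous and vanishes. These terms contribute $o(1)$, and by Cauchy--Schwarz so do all cross terms. The term $l=0$ converges strongly in $L^2$. So \eqref{eq:rescale} gives $H\rho^3\int\Delta\cdot d\mu_{\sigma_\rho}\to\frac2HE_{\rm el}(\beta)$, as required.
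\end{proof}

\subsection{Prismatic Loops}

The one-dimensional argument below goes back to \cite{Hu,PU}, and the formula for the steps to \cite{BB}. We include it in the form needed for stationary sequences.

\begin{proof}[Proof of Theorem~\ref{thm:prism}]
By \eqref{eq:poisson} and \eqref{eq:prism}, for $n\ge1$,
\[
V(n)=\pi\gamma\sum_{G\ne0}|\hat m(G)|^2\,|G|\,(1+t)e^{-t},\qquad t=2\pi nH|G|\ge2\pi .
\]
Some $\hat m(G)$ with $G\ne0$ is nonzero, because $m$ is not the Lebesgue measure of the torus. The function $(1+t)e^{-t}$ is decreasing and strictly convex for $t>1$, so $v_n>0$. The piecewise affine interpolation of $V$ on $[1,\infty)$ is
\[
\bar V(r)=\sum_{n\ge2}v_n(n-r)_+ .
\]

Let $s:\Z\to\{0,1\}$ be stationary with mean $\theta>0$, the case $\theta=0$ being trivial. Condition on $s(0)=1$, denote the conditional expectation by $\mathbb E^0$, and let $d_j$ be the distance to the $j$-th occupied site on the right. The gaps form a stationary sequence, and Kac's lemma gives $\mathbb E^0d_j=j\,\mathbb P(s\not\equiv0)/\theta\le j/\theta$. By Jensen's inequality,
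\[
e_1(s)-\tfrac12V(0)\theta=\theta\sum_{j\ge1}\mathbb E^0V(d_j)\ge\theta\sum_{j\ge1}\bar V(j/\theta)=\sum_{n\ge2}v_n\sum_{j=1}^{n-1}(n\theta-j)_+ .
\]
The function $\bar V$ is strictly decreasing and has a corner at each integer $n\geq2$. So equality holds if and only if, almost surely, $s\not\equiv0$ and $|d_j-j/\theta|<1$ for all $j$, and $\mathbb E^0d_j=j/\theta$. The occupied sites of $s_\theta$ are $\lceil(j-U)/\theta\rceil$, $j\in\Z$, so $s_\theta$ gives equality. This proves (ii).

Conversely, suppose that equality holds, and let $(z_j)$ be the occupied sites in increasing order. Any two of the numbers $z_j-j/\theta$ differ by less than $1$. If $a$ is their infimum, then $z_j=\lceil j/\theta+a\rceil$ unless $z_j-j/\theta=a+1$. This exception occurs at most once for irrational $\theta$. It never occurs for rational $\theta$, since the infimum is then attained. Thus $s$ agrees, up to finitely many sites, with $s_\theta$ for some value of $U$.

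The frequency of a finite word in $s_\theta$ does not depend on $U$. This follows from equidistribution if $\theta$ is irrational, and from the fact that all values of $U$ give translates of one sequence if $\theta$ is rational. By the ergodic theorem, $s$ has the law of $s_\theta$. Theorem~\ref{thm:raft} now gives (i). Finally, (ii) yields
\[
W''=\sum_{n\ge2}nv_n\sum_{j=1}^{n-1}\delta_{j/n}.\qedhere
\]
\end{proof}

\subsection{Glide Loops}

We first show that the lattice energy is equivalent to an elastic energy plus a surface energy. The scaling law then follows the pattern of \cite{KM}, with a lower bound by localization in Fourier space as in \cite{CKO,RRT}.

\begin{proof}[Proof of Theorem~\ref{thm:glide}]
All kernels are now scalar. By \eqref{eq:poisson}, \eqref{eq:glide} and the symmetry $G_1\leftrightarrow G_2$, for $n\ge1$,
\[
V(n)=\frac\pi2\sum_{G\ne0}|G|\,(1+\gamma-\gamma t)\,e^{-t}<0,
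\]
because $t=2\pi nH|G|>3>1+1/\gamma$. Also $V(0)<0$ by \eqref{eq:E}. Hence $e_1(s)\ge e_0$, with equality exactly for almost surely constant sequences. These realize every mean, so Theorem~\ref{thm:raft} gives the first claim.

\emph{Step 1: the excess energy.} Let $D=\check J-\check J(0,0)$. By Lemma~\ref{lem:theta},
\[
D=\Delta+2\sum_{n\ge1}|V(n)|(1-\cos2\pi n\omega)\ge c|\zeta|^2 .
\]
The function $\hat R$ is even and of class $C^2$. So \eqref{eq:A3} and \eqref{eq:Lsing} give $D=\frac1H\hat N(k,\omega/H)+O(|\zeta|^2)$. The two estimates together show that $D$ is comparable to $\hat N(k,\omega/H)+|\zeta|^2$.

Put $\tilde\mu=H\rho^3\mu_\sigma$. Its total mass is $|\Omega|+O(\rho)$, since $|\sigma|=1$ on $Z_\rho$. As $\check J(0,0)=2e_0$, we conclude that
\begin{equation}\label{eq:excess}
c(\mathcal F+\mathcal P)-C\rho\le E_\rho(\sigma)-e_0|\Omega|\le C(\mathcal F+\mathcal P)+C\rho,
\end{equation}
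where
\[
\mathcal F=\int\hat N(k,\omega/H)\,d\tilde\mu,\qquad\mathcal P=\int|\zeta|^2d\tilde\mu .
\]
Here $\mathcal P$ is comparable to the number of broken bonds per site, and $\mathcal F\le CE_{\rm el}(\beta_\rho)$ by \eqref{eq:rescale}.

\emph{Step 2: lower bound.} Let $r,\alpha>0$ be small. Let $P$ be a convolution on $\Z^3$ with a smooth symbol that is supported in $\{|\zeta|<r\}$ and equals $1$ at the origin, chosen by rescaling a fixed function. As in Lemma~\ref{lem:discrete},
\[
\tilde\mu(|\zeta|\ge r)\le H\rho^3\|\sigma-P\sigma\|_{\ell^2}^2\le C\rho^3\|\sigma-P\sigma\|_{\ell^1}\le C\mathcal P/r .
\]
Also $\tilde\mu(\hat N(k,\omega/H)\ge\alpha^2)\le\mathcal F/\alpha^2$. By \eqref{eq:glide}, all remaining frequencies lie within distance $C\alpha r$ of the first or the third coordinate axis.

The array is supported in $O(\rho^{-1})$ lattice planes normal to either of these axes, with $O(\rho^{-2})$ sites in each. Apply Plancherel along the axis, and bound the Fourier transform of each plane by $C\rho^{-2}$. This shows that each of the two tubes has $\tilde\mu$-measure at most $C\rho^3(\alpha r)^2\rho^{-5}$. Altogether,
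\[
1\le C\Big(\frac{\mathcal P}r+\frac{\mathcal F}{\alpha^2}+\frac{\alpha^2r^2}{\rho^2}\Big).
\]
Take $\alpha=K\rho^{1/3}$ and $r=K^{-2}\rho^{2/3}$ with $K$ large. We find that for every $C_0$ there is $c>0$ such that, for small $\rho$,
\begin{equation}\label{eq:FP}
\mathcal F\le C_0\rho^{2/3}\quad\Longrightarrow\quad\mathcal P\ge c\rho^{2/3}.
\end{equation}
With \eqref{eq:excess} this proves the lower bound on the energy.

\emph{Step 3: upper bound.} Let $u_j(t)=\operatorname{dist}(t,2^{-j}\Z)$, and define
\[
T(h,t)=\min\{u_j(t),\,h-u_j(t)\}\qquad\text{for }2^{-j-1}\le h\le2^{-j}.
\]
This equals $u_j$ at $h=2^{-j}$ and $u_{j+1}$ at $h=2^{-j-1}$. So $T$ is continuous, with $0\le T\le h$, $|\partial_hT|\le1$ and $\partial_tT=\pm1$. In the $j$-th range, $\partial_tT$ jumps only where $t\in2^{-j-1}\Z$ or $t\pm h/2\in2^{-j}\Z$.

With $d(y)=\operatorname{dist}(y,\R^3\setminus\Omega)$, put
\[
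h=\rho^{1/3}(d+\rho)^{2/3},\qquad\chi(y)=1_\Omega(y)\,\partial_tT(h(y),y_3),\qquad u(y)=\min\{1,d/\rho\}\,T(h(y),y_3).
\]
Then $h\ge\rho$ and $|\nabla h|\le\frac23\rho^{1/3}(d+\rho)^{-1/3}\le\frac23$. We have $|\nabla u-\chi e_3|\le|\nabla h|$ where $d>\rho$, and $|\nabla u|\le C$ elsewhere. Since $d^{-2/3}$ is integrable on $\Omega$,
\[
E_{\rm el}(\chi e_1)\le C\|\nabla u-\chi e_3\|_{L^2}^2\le C\rho^{2/3}.
\]

In a ball of radius $h(y)/2$ about $y\in\Omega$, the jumps of $\chi$ inside $\Omega$ lie on a bounded number of uniformly Lipschitz graphs. The $C\rho$-neighbourhood of the jump set, including $\partial\Omega$, therefore has volume at most
\[
C\rho\int_\Omega h^{-1}dy+C\rho\le C\rho^{2/3}.
\]
Let $\sigma(p)=\chi(y_p)e_1$ on $Z_\rho$, with either sign on the jump set. Then $\mathcal P+\|\beta_\rho-\chi e_1\|_{L^2}^2\le C\rho^{2/3}$, and hence also $\mathcal F\le C\rho^{2/3}$. Now \eqref{eq:excess} gives the upper bound on the energy.

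For a minimizer, \eqref{eq:excess} thus yields $\mathcal F+\mathcal P\le C\rho^{2/3}$, and \eqref{eq:FP} yields $\mathcal P\ge c\rho^{2/3}$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
As in Ewald's method \cite{Ew}, insert $|\xi|^{-2}=\int_0^\infty e^{-\tau|\xi|^2}d\tau$ and $|\xi|^{-4}=\int_0^\infty\tau e^{-\tau|\xi|^2}d\tau$ into \eqref{eq:glide}. With $\lambda=\pi^2/\tau$ this gives
\[
e_1\cdot N(y)e_1=\frac1{2\pi^{3/2}}\int_0^\infty\lambda^{1/2}\Big[(1-2\lambda y_2^2)+\gamma(1-2\lambda y_1^2)(1-2\lambda y_3^2)\Big]e^{-\lambda|y|^2}d\lambda .
\]
Define the following two functions. The second expression for each comes from Poisson summation.
\begin{align*}
\vartheta(\lambda,s)&=\sum_{j\in\Z}e^{-\lambda j^2}\cos2\pi js=\sqrt{\pi/\lambda}\,\sum_{j\in\Z}e^{-\tau(s+j)^2},\\
\psi(\lambda,s)&=\sum_{j\in\Z}(1-2\lambda j^2)e^{-\lambda j^2}\cos2\pi js=\sqrt{\pi/\lambda}\,\sum_{j\in\Z}2\tau(s+j)^2e^{-\tau(s+j)^2}.
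\end{align*}
Both are positive. Write $\vartheta_0=\vartheta(\lambda,0)$, $\vartheta_i=\vartheta(\lambda,k_i)$ for $i=1,2$, and $\vartheta_3=\vartheta(\lambda H^2,\omega)$, and likewise for $\psi$. Summing over each plane and then over $n$, we obtain
\begin{gather*}
e_1\cdot\Delta(k,\omega)e_1=\frac1{2\pi^{3/2}}\int_0^\infty\lambda^{1/2}f\,d\lambda,\\
f=\vartheta_3(\vartheta_1\psi_2-\vartheta_0\psi_0)+\gamma\psi_3(\psi_1\vartheta_2-\vartheta_0\psi_0).
\end{gather*}
The sum over $n$ commutes with the integral because, for fixed $s$, $\psi(\lambda,s)$ decays exponentially in $1/\lambda$ as $\lambda\to0$. Recall that $\frac12<\gamma<2$.

\emph{The range $\lambda\ge3/2$.} Put $g=2\lambda-1\ge2$, $\vartheta_*=2-\vartheta_0$, $\bar d=\vartheta_0-\vartheta_*$ and $d_i=\vartheta_0-\vartheta_i$. The functions $e^{-r}$ and $(2r-1)e^{-r}$ decrease for $r\ge3/2$, and $H\ge1$. The cosine series therefore give
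\[
0\le d_i\le\bar d,\quad\psi_i\ge\psi_0+gd_i,\quad\vartheta_*\le\vartheta_3\le\vartheta_0,\quad\psi_0\le\psi_3\le2-\psi_0,\quad0<\psi_0\le\vartheta_*\le1 .
\]
In particular $\psi_0\psi_3\le\psi_0(2-\psi_0)\le\vartheta_*\vartheta_0$. Replacing $\psi_i$ by $\psi_0+gd_i$ for $i=1,2$ can only decrease $f$. The result is a function $F(d_1,d_2)$ that is affine in each variable, with $F(0,0)=0$ and
\begin{align*}
F(\bar d,0)&=\bar d\,(\gamma g\vartheta_0\psi_3-\vartheta_3\psi_0)&&\ge\bar d\,\vartheta_0\psi_0\,(g-2)/2,\\
F(0,\bar d)&=\bar d\,(g\vartheta_0\vartheta_3-\gamma\psi_0\psi_3)&&\ge\bar d\,\vartheta_0\vartheta_*\,(g-2),\\
F(\bar d,\bar d)&=\bar d\,(\vartheta_3+\gamma\psi_3)(g\vartheta_*-\psi_0)&&\ge\bar d\,\vartheta_*^2\,(g-1).
\end{align*}
A function that is affine in each variable attains its minimum over a square at a vertex. Hence $f\ge0$.

For $\lambda\ge3$ we have $\vartheta_0\ge1$, $\vartheta_*\ge0.9$ and $\psi_0\ge1-10e^{-3}-47e^{-12}>\frac12$. Checking the vertices again gives $F\ge\frac14(g-2)(d_1+d_2)$. Since $d_i\ge4e^{-\lambda}\sin^2\pi k_i\ge16e^{-\lambda}k_i^2$,
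\begin{equation}\label{eq:gain}
\int_{3/2}^\infty\lambda^{1/2}f\,d\lambda\ge4\sqrt3\,|k|^2\int_3^\infty(2\lambda-3)e^{-\lambda}d\lambda=20\sqrt3\,e^{-3}|k|^2\ge1.72\,|k|^2 .
\end{equation}

\emph{The range $\lambda\le3/2$.} Here $\tau\ge\tau_0=2\pi^2/3>6.5$. We claim that for $|s|\le\frac12$,
\[
\vartheta(\lambda,s)\ge e^{-\tau s^2}\vartheta_0,\qquad\psi(\lambda,s)\ge e^{-\tau s^2}\psi_0 .
\]
Pair the terms $\pm j$ in the Gaussian series. The first inequality follows from $\cosh\ge1$. For the second, let $j\ge1$, $\epsilon=|s|/j\le\frac12$ and $r=2\tau j|s|\ge13\epsilon$. Since $\log\frac{1+\epsilon}{1-\epsilon}\le3\epsilon$,
\[
(1-\epsilon)^2e^{r}+(1+\epsilon)^2e^{-r}=2(1-\epsilon^2)\cosh\Big(r-\log\frac{1+\epsilon}{1-\epsilon}\Big)\ge2(1-\epsilon^2)(1+50\epsilon^2)\ge2 .
\]
This proves the claim. Together with $e^{-\tau|k|^2}\ge1-\tau|k|^2$ it gives
\[
f\ge-\tau|k|^2\,\vartheta_0\psi_0\,(\vartheta_3+\gamma\psi_3).
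\]

We have $\vartheta_3\le\vartheta_0$. From $2re^{-r}\le\frac4ee^{-r/2}$ we get
\[
\psi_3\le\frac{4\sqrt2}e\,\vartheta(2\lambda H^2,\omega)\le2.09\,\vartheta_0 .
\]
Moreover $\vartheta_0\le1.003\sqrt{\pi/\lambda}$ and $\psi_0\le4.01\,\tau e^{-\tau}\sqrt{\pi/\lambda}$. Thus $f\ge-21|k|^2\tau^2e^{-\tau}(\pi/\lambda)^{3/2}$. Since $|d\lambda/\lambda|=|d\tau/\tau|$,
\begin{equation}\label{eq:loss}
\int_0^{3/2}\lambda^{1/2}f\,d\lambda\ge-21\pi^{3/2}(1+\tau_0)e^{-\tau_0}|k|^2\ge-1.24\,|k|^2 .
\end{equation}
Adding \eqref{eq:gain} and \eqref{eq:loss}, and using $0.48/(2\pi^{3/2})>1/25$, completes the proof.
\end{proof}

\end{document}
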